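# Sharp Conditions for the Asymptotic Optimality of Bootstrap Model Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bootstrap model averaging (BTMA) combines $M$ least squares estimators, of dimension at most $k$, with weights that minimize an $m$-out-of-$n$ pairs bootstrap criterion. For $m\asymp n$, existing theory gives asymptotic optimality when the minimal risk $\xi_n$ dominates $n^{1/2}M^{3/2}k^2$. We show that it suffices for $\xi_n$ to dominate $(1+n/m)k+M$. The term $M$ can be dropped when one candidate contains the others, and the remaining threshold is sharp. We then determine the loss of BTMA to first order, also below this threshold, and obtain a necessary and sufficient condition for optimality. For nested models the formula is explicit, and with sub-Gaussian errors it covers all $k$ and $m$ up to a logarithmic factor. It identifies the best resample size and shows that, in standard problems, even this size fails to make BTMA optimal. Finally, an explicit transformation of the BTMA weights restores optimality for nested models once $\xi_n/\log n\to\infty$. The errors may be heteroskedastic throughout.

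## 1. Introduction

Model averaging (MA) replaces the choice of one regression model by a weighted combination of several. The usual standard for a choice of weights is asymptotic optimality: the loss of the averaging estimator, divided by the smallest loss over all weights, should tend to one in probability.

This property has been studied most thoroughly for Mallows model averaging (MMA). Hansen (2007) proved it for nested models and discrete weights, and Wan et al. (2010) and Zhang (2021) for non-nested models and continuous weights. Hansen and Racine (2012) and Liu and Okui (2013) developed criteria for heteroskedastic errors. For i.i.d. sub-Gaussian errors, Peng et al. (2023) showed that MMA over nested models attains the minimal risk $\xi_n$ once it dominates a power of $\log n$, and Peng (2026) bounded the excess loss of MMA over $M$ arbitrary candidates by $O_p(M)$. These results concern criteria that estimate the risk with little or no bias.

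The bootstrap offers another way to assess a model; see Efron (1983), Shao (1996) and Arlot (2009). Song et al. (2024), henceforth SZW, extended Shao's selection criterion to averaging and called the method bootstrap model averaging (BTMA). Their main result, Theorem 2, states that BTMA is asymptotically optimal under homoskedasticity, several regularity conditions, and
$$\frac{n(n+m)^{1/2}M^{3/2}k^2}{m\xi_n}\to0,\qquad \frac{n^2k^3}{m^2\xi_n}\to0. \tag{1}$$
Here $m$ is the resample size and $k$ is the largest model dimension. At the recommended value $m=n/2$, condition (1) forces the variance of every candidate to be negligible relative to $\xi_n$. It therefore excludes problems in which bias and variance have to be balanced. SZW also asked how $m$ should be chosen and what happens under heteroskedasticity.

One would like BTMA, with a suitable $m$, to be optimal whenever MMA is. We show that this is false and determine what is true instead. Theorem 1 replaces (1) by a much weaker condition, whose dependence on $n$, $m$ and $k$ is sharp by Corollary 1. Theorem 2 gives a deterministic equivalent of the BTMA loss, and hence a necessary and sufficient condition for optimality. Theorem 3 removes the inefficiency for nested models, without further resampling or a separate variance estimator.

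The link between nested averaging, monotone shrinkage and isotonic regression is known; see Beran and Dümbgen (1998), Peng and Yang (2022) and Chen et al. (2023). We use strong convexity as in Bellec (2018) and Peng (2026), and the slight over-penalization in Theorem 3 follows an idea of Cavalier and Tsybakov (2001). The new technical ingredient is an expansion of the exact bootstrap criterion that controls each coordinate of its gradient.

Section 2 describes the model and Section 3 the bootstrap criterion. Section 4 contains the optimality theory. Section 5 introduces the recalibrated weights, Section 6 treats the setting of Hansen (2007), and Section 7 concludes. The Appendix contains the proofs.

## 2. Model Framework and Estimation

We observe $Y=\mu+e\in\mathbb R^n$, where the $e_i$ are independent with mean zero, and $\Omega=\mathrm{diag}(\sigma_1^2,\dots,\sigma_n^2)$ is their unknown covariance matrix. All statements are conditional on the regressors, and all quantities may depend on $n$. The letters $c,C$ denote positive constants that may change from line to line.

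There are $M\ge2$ candidate models. The $q$th has a design matrix $X_{(q)}$ of full column rank $k_q\ge1$ and projection matrix $H_q$. Let $k=\max_qk_q$, and let $p$ be the dimension of the span of all candidate regressors. For $\omega$ in the simplex $\mathbf H_n=\{\omega\in[0,1]^M:\sum_q\omega_q=1\}$, put
$$H(\omega)=\sum_q\omega_qH_q,\qquad \hat\mu(\omega)=H(\omega)Y,\qquad b_q=(I-H_q)\mu,\qquad b(\omega)=\sum_q\omega_qb_q .$$
The loss, the risk and the minimal risk are
$$L_n(\omega)=\|\hat\mu(\omega)-\mu\|^2,\qquad R_n(\omega)=\|b(\omega)\|^2+\mathrm{tr}\{H^2(\omega)\Omega\},\qquad \xi_n=\inf_{\mathbf H_n}R_n .$$

When the models are nested, with $k_1<\dots<k_M=k$, choose orthonormal vectors $\phi_1,\dots,\phi_k$ whose first $k_q$ members span the $q$th model. Define
$$\theta_j=\phi_j'\mu,\qquad v_j=\phi_j'\Omega\phi_j,\qquad \gamma_j=\sum_{q:\,k_q\ge j}\omega_q .$$
Then $H(\omega)=\sum_j\gamma_j\phi_j\phi_j'$ and
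$$R_n(\omega)=\|b_M\|^2+\sum_{j\le k}\{(1-\gamma_j)^2\theta_j^2+\gamma_j^2v_j\}. \tag{2}$$
For $a\in\mathbb R^k$, write $a[l,t]=\sum_{k_{l-1}<j\le k_t}a_j$. For $k_{q-1}<j\le k_q$ and $q\ge2$, the monotone signal-to-noise ratio is
$$s_j=\min_{2\le l\le q}\ \max_{q\le t\le M}\ \frac{\theta^2[l,t]}{v[l,t]}. \tag{3}$$
If $k_q=q$ and $\theta_j^2/v_j$ is nonincreasing, then $s_j=\theta_j^2/v_j$.

## 3. Bootstrap Weighting

### 3.1 Bootstrap criterion for choosing weights

Draw $m$ observations with replacement, and let $\pi_i$ count the occurrences of the $i$th. Put
$$\lambda=n/m,\qquad \Lambda=1+\lambda,\qquad W=\lambda\,\mathrm{diag}(\pi_1,\dots,\pi_n).$$
Refitting the $q$th model to the resample gives the fitted values $\tilde H_qY$, where $\tilde H_q=X_{(q)}(X_{(q)}'WX_{(q)})^{-1}X_{(q)}'W$.

SZW assume a lower eigenvalue bound for the resampled designs. A resample may repeat one observation $m$ times, so such a bound has to be enforced by redrawing. We fix $c_0\in(0,1)$ and redraw until
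$$X_{(q)}'WX_{(q)}\succeq c_0X_{(q)}'X_{(q)}\quad\text{for all }q. \tag{4}$$
Let $E_*$ denote expectation over the accepted resample, and let $\tilde H(\omega)=\sum_q\omega_q\tilde H_q$. The BTMA weight vector $\hat\omega$ is any minimizer over $\mathbf H_n$ of
$$\Gamma_{n,m}(\omega)=n^{-1}E_*\|Y-\tilde H(\omega)Y\|^2 .$$

### 3.2 Relationship with MMA

With $\Omega$ known, MMA minimizes $\|Y-\hat\mu(\omega)\|^2+2\,\mathrm{tr}\{H(\omega)\Omega\}$. Our proofs show that BTMA behaves as if the penalty were $\lambda\,\mathrm{tr}\{H^2(\omega)\Omega\}$. SZW found this penalty for correct models of fixed dimension when $m/n\to0$. Up to a constant, the expectation of the corresponding criterion is
$$Q_m(\omega)=R_n(\omega)+\lambda\,\mathrm{tr}\{H^2(\omega)\Omega\}-2\,\mathrm{tr}\{H(\omega)\Omega\}.$$
Let $\omega_m$ minimize $Q_m$ over $\mathbf H_n$; all minimizers have the same risk. For $m=n/2$, the functions $Q_m$ and $R_n$ agree at the vertices of the simplex but not inside it. This difference is the source of the inefficiency found below.

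## 4. Theoretical Properties

### 4.1 A sufficient condition

We use the following conditions.

**Condition (C.1).** $c\le\sigma_i^2\le C$ and $Ee_i^4\le C$ for all $i$.

**Condition (C.2).** $\|\mu\|^2\le Cn$.

**Condition (C.3).** The largest leverage $h=\max_{i,q}(H_q)_{ii}$ is at most $Ck/n$.

**Condition (C.4).** A resample satisfies (4) with probability at least $c$.

Conditions (C.1)–(C.3) follow from the assumptions of SZW. By inequality (A.4) in the Appendix, (C.4) holds when $k\log(Mk)/m\to0$. If one candidate contains all the others, $M$ can be replaced by 2 in this requirement.

**Theorem 1.** *Let $\Phi_n=(1+n/m)k+\min(M,p)$. If Conditions (C.1)–(C.4) hold and $\Phi_n/\xi_n\to0$, then*
$$\frac{L_n(\hat\omega)}{\inf_{\mathbf H_n}L_n}=1+O_p\{(\Phi_n/\xi_n)^{1/2}\}.$$

*Proof.* See Appendix A.2.

For $m=O(n^2)$, condition (1) implies both (C.4) and $\Phi_n/\xi_n\to0$, because $\xi_n=O(n)$. Thus Theorem 1 contains the theorem of SZW in this range. Larger $m$ is discussed after Corollary 1. When one candidate contains the others, as with nested models or all subsets, we have $p=k$. The condition then becomes $(1+n/m)k/\xi_n\to0$, however many models are averaged.

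### 4.2 A necessary and sufficient condition

The next result does not require $k$ to be small relative to $\xi_n$. We need one more moment condition and one of two growth conditions.

**Condition (C.5).** Either $Ee_i^{4G}\le C$ for a fixed integer $G\ge2$, in which case $\nu_n=k^{1/G}+\log n$; or $E\exp(e_i^2/C)\le2$, in which case $\nu_n=\log n$.

**Condition (C.6).** $\{\Lambda^2M+\Lambda^4(k\log n)^2/n\}/\xi_n\to0$.

**Condition (C.7).** The models are nested, $\min(M,\log n)/\xi_n\to0$, and $\delta_n:=\nu_n^{3/2}(\Lambda k\log n/n)^{1/2}\to0$.

Condition (C.6) allows arbitrary candidates. For $m\ge cn$ and $k\le n^{1/2}/\log n$, it reduces to $M/\xi_n\to0$. For sub-Gaussian errors, $\delta_n\to0$ means $k\log^4n/\min(m,n)\to0$. The estimators do not exist unless $k\le\min(m,n)$, so this is the whole range up to a logarithmic factor.

**Theorem 2.** *Suppose that Conditions (C.1)–(C.3) and (C.5) hold, together with (C.6) or (C.7). Then*
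$$\frac{\inf_{\mathbf H_n}L_n}{\xi_n}\xrightarrow{p}1,\qquad \frac{L_n(\hat\omega)}{R_n(\omega_m)}\xrightarrow{p}1 .$$
*Hence BTMA is asymptotically optimal if and only if $R_n(\omega_m)/\xi_n\to1$. For nested models,*
$$\xi_n=\|b_M\|^2+\sum_{j\le k_1}v_j+\sum_{j>k_1}\frac{v_js_j}{1+s_j},\qquad R_n(\omega_m)=\xi_n+\Delta_n(\lambda), \tag{5}$$
*where*
$$\Delta_n(\lambda)=\sum_{j>k_1}v_j\,d_\lambda(s_j),\qquad d_\lambda(s)=\frac{(1+s-\lambda s)^2}{(1+s)(1+s+\lambda)^2}. \tag{6}$$

*Proof.* See Appendices A.3–A.5.

The formula has a simple explanation. The best cumulative weight for coordinate $j$ is $s_j/(1+s_j)$, whereas BTMA aims at $(1+s_j)/(1+s_j+\lambda)$. At $m=n/2$, for instance, a pure noise coordinate receives weight $1/3$ instead of $0$.

For nested models, Theorem 2 also answers the question about the resample size: to first order, the best $m$ minimizes $\Delta_n(n/m)$. Since $d_\lambda(s)$ decreases in $\lambda$ for $\lambda\le1+1/s$, no $m>n$ improves on $m=n$.

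**Corollary 1.** *Let $k\ge2$ and $m$ satisfy $\Lambda k\to\infty$ and $\Lambda k\log^4n/n\to0$, and fix any $c_1>0$. There is a problem with two nested models, bounded orthogonal regressors, bounded $\mu_i$ and standard normal errors in which $\xi_n\ge c_1(1+n/m)k$ and, with probability tending to one,*
$$\frac{L_n(\hat\omega)}{\inf_{\mathbf H_n}L_n}\ge1+\frac1{500(c_1+1)} .$$

*Proof.* See Appendix A.6.

Thus the term $(1+n/m)k$ in Theorem 1 cannot be improved. With $m=n^4$ and $k=\lfloor n^{1/2}\rfloor$, the example meets all the conditions that SZW list for their theorem, with $G=3$. So, at least for triangular arrays, their theorem needs an upper bound on $m$.

**Remark 1.** For sub-Gaussian errors, the bound (A.6) holds for any polynomial number of matrices. Under (C.7), Theorem 2 therefore holds simultaneously for $m_0\le m\le n^C$, provided that $\delta_n\to0$ at $m_0$. In particular, it covers a data-driven choice of $m$ from this range.

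**Remark 2.** The lower bound on $\xi_n$ in (C.7) cannot be relaxed to $\xi_n\asymp\log n$. Take standard normal errors, the discrete cosine basis, $k_q=q$, $M=\lfloor\log_4n\rfloor$, $\theta_j=2^{M-j}$ and $b_M=0$. Then $\xi_n=M+O(1)$.

Put $\zeta_j=\phi_j'e$ and $a_j=0.1(1+1\{\zeta_j>0\})$. The cumulative weights $\gamma_j=1-a_j/\theta_j$, $j\ge2$, are nonincreasing, and their loss is $\sum_j(a_j-\zeta_j)^2+O_p(1)$. Since $E(a_j-\zeta_j)^2<0.95$, the first conclusion of Theorem 2 fails. Xu and Zhang (2024) describe a related effect in fixed dimension.

## 5. Recalibrated Bootstrap Weights

For nested models, the distortion of the cumulative weights is monotone and can be undone. Given $\tau_n\ge0$, define $f(0)=0$ and
$$f(x)=\Big\{1-(1+\tau_n)\frac{1-x}{\lambda x}\Big\}_+,\qquad 0<x\le1 .$$
The recalibrated weights are
$$\check\omega_q=f\Big(\sum_{r\ge q}\hat\omega_r\Big)-f\Big(\sum_{r>q}\hat\omega_r\Big),\qquad q=1,\dots,M .$$
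They lie in $\mathbf H_n$, because $f$ is nondecreasing and $f(1)=1$. For $m=n/2$ and $\tau_n=0$, the map is $f(x)=(3x-1)_+/(2x)$.

**Theorem 3.** *Suppose that Conditions (C.1)–(C.3), (C.5) and (C.7) hold, $m\asymp n$ and $\tau_n\to0$. If either $\delta_n=o(\tau_n)$ or $k\delta_n^2=o(\xi_n)$, then*
$$\frac{L_n(\check\omega)}{\inf_{\mathbf H_n}L_n}\xrightarrow{p}1 .$$

*Proof.* See Appendix A.7.

The choice $\tau_n=\delta_n^{1/2}$ always qualifies. With sub-Gaussian errors of unknown and unequal variances, it gives optimality over the full simplex for any $k=o(n/\log^4n)$, as soon as $\xi_n/\log n\to\infty$.

## 6. An Example Based on the Setting of Hansen (2007)

Let $\phi_1,\dots,\phi_n$ be the discrete cosine basis, for which $\phi_{ij}^2\le2/n$. Take standard normal errors, $k_q=q$ and $M=k\to\infty$. Let $\mu=\sum_{j\le n}\theta_j\phi_j$ with
$$\theta_j^2=(J/j)^a,\qquad a=2\alpha+1>1,\qquad J\asymp n^{1/a}.$$
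Then $s_j=(J/j)^a$ and $\xi_n\ge cJ$. We consider resample sizes with $\delta_n\to0$. There are three regimes.

(i) If $k/J\to0$, then $\xi_n\ge\|b_M\|^2\asymp k(J/k)^a$. By Theorem 1, BTMA is optimal for $m\ge cn$.

(ii) If $k/J\to x_0\in(0,\infty)$ and $\lambda$ is fixed, then (5) and (6) are Riemann sums. The loss ratio converges in probability to
$$1+\frac{\int_0^{x_0}d_\lambda(x^{-a})\,dx}{\int_0^{x_0}(1+x^a)^{-1}dx+x_0^{1-a}/(a-1)}>1 .$$

(iii) If $k/J\to\infty$, then $\xi_n\asymp J$. Coordinate $j$ contributes to $R_n(\omega_m)$ an amount of order $(\Lambda^2s_j+s_j^2+1)/(\Lambda+s_j)^2$. Splitting the sum at $j=J\Lambda^{-1/a}$ gives
$$R_n(\omega_m)/\xi_n\asymp (k/J)\Lambda^{-2}+\Lambda^{1-1/a}.$$
The right side is at least of order $(k/J)^{\alpha/(3\alpha+1)}$, with equality for $\Lambda\asymp(k/J)^{a/(3a-1)}$. So BTMA misses even the optimal rate, whichever of these resample sizes is used.

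The first simulation of SZW is a finite-sample, Gaussian-regressor version of this design, with $k\approx3n^{1/3}$ and $\alpha=0.5,\,1,\,1.5$. Condition (1) fails in all three cases at $m=n/2$. The three values of $\alpha$ fall in regimes (i), (ii) and (iii), respectively. For $\alpha=1.5$, the loss ratio grows like $n^{1/12}$ at $m=n/2$, and like $n^{1/44}$ at the best size $m\asymp n^{32/33}$. Such slow growth is hard to see in moderate samples. By Theorem 3, the recalibrated weights with $m=n/2$ and $\tau_n=\delta_n^{1/2}$ are optimal in all three cases.

## 7. Conclusion

We have found the sharp dependence of the optimality condition for BTMA on the model dimension and the resample size. We have also derived the first-order loss of BTMA and given a correction for nested models.

Some questions remain open. We do not claim that the term $\min(M,p)$, the familiar price of aggregation (Tsybakov, 2003), is sharp in Theorem 1. For non-nested models, Theorem 2 needs (C.6), and we have no analogue of the recalibration. Finally, like the optimality theorem of SZW, our results concern the exact bootstrap expectation and leave out Monte Carlo error.

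## Appendix. Proofs of Lemmas and Theorems

### A.1 Preliminaries

All $O_p$ and $o_p$ terms are uniform in $\omega$ and in the model and coordinate indices. We write $L,R,\nu,\delta$ for $L_n(\omega),R_n(\omega),\nu_n,\delta_n$. The norms $\|B\|$ and $\|B\|_F$ are the spectral and Frobenius norms. Put
$$T(B)=e'Be-\mathrm{tr}(B\Omega),\qquad \|Z\|_*=(E_*\|Z\|^2)^{1/2}.$$
Note that $\|Y\|^2=O_p(n)$, $\xi_n=O(n)$ and $\mathrm{tr}\,H^2(\omega)\le CR$.

**Bounds for the resample.** Let $P_0$ and $E_0$ refer to a resample drawn without the rule (4). Let the columns of $U_q$ be an orthonormal basis of the $q$th model, and put $S_q=U_q'WU_q$ and $A_q=I-H_q$. Since $\tilde H_qH_q=H_q$ and $U_q'A_q=0$,
$$D_q:=\tilde H_q-H_q=U_qS_q^{-1}U_q'(W-I)A_q . \tag{A.1}$$
For a fixed vector $x$ and a fixed matrix $B$ with columns $B_i$, the vector $BWx$ is a sum of $m$ i.i.d. terms and has mean $Bx$. Hence
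$$E_0\|B(W-I)x\|^2=\lambda\sum_i\|B_i\|^2x_i^2-\|Bx\|^2/m . \tag{A.2}$$
Take $B=U_q'$ and use (4) and (C.4). For any $x$ that does not depend on the resample,
$$\|D_qx\|_*^2\le C\lambda h\|A_qx\|^2 . \tag{A.3}$$
We write $D(\omega)=\sum_q\omega_qD_q$.

The matrix $S_q$ has mean $I$ and is a sum of independent positive semidefinite matrices of norm at most $\lambda h$. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) gives
$$P_0(\|S_q-I\|>t)\le2k\exp\{-t^2/(3\lambda h)\},\qquad 0<t<1. \tag{A.4}$$

**Bounds for the errors.** By Whittle (1960), if $Ee_i^{2t}\le C$ with $t\ge2$, then $E|T(B)|^t\le C\|B\|_F^t$ and $E|x'e|^{2t}\le C\|x\|^{2t}$. Thus any $M$ projections $P_q$ of rank at most $\ell$ satisfy
$$\max_q\|P_qe\|^2\le C\ell+\Big\{\sum_qT(P_q)^2\Big\}^{1/2}=O_p(\ell+M). \tag{A.5}$$
For sub-Gaussian errors, the Hanson–Wright inequality (Rudelson and Vershynin, 2013) gives $P(|T(B)|>t\|B\|_F)\le2e^{-ct}$ for $t\ge1$. In either case of (C.5), a union bound shows that, uniformly over any $O(k^2)$ nonrandom matrices,
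$$|T(B)|\le O_p(\nu)\|B\|_F,\qquad\text{and}\qquad e'Be\le O_p(\nu)\,\mathrm{tr}B\ \text{ if }B\succeq0. \tag{A.6}$$

**Stability of minimizers.** For a difference $u$ of weight vectors, put $|u|_R^2=\|H(u)\mu\|^2+\mathrm{tr}\{H^2(u)\Omega\}$. By the triangle inequality, $R_n^{1/2}$ is 1-Lipschitz for this seminorm.

Let $F$ be a quadratic function whose quadratic part is at least $\varkappa|u|_R^2$, where $\varkappa>0$. Suppose that $\bar\omega$ minimizes $F$ and $\hat\omega$ minimizes $F+\rho$ over $\mathbf H_n$. The first-order condition at $\bar\omega$ gives
$$\varkappa|\hat\omega-\bar\omega|_R^2\le F(\hat\omega)-F(\bar\omega)\le|\rho(\hat\omega)|+|\rho(\bar\omega)| . \tag{A.7}$$
If $\varkappa\ge c$ and $\rho=o_p(R)$, it follows that $R_n(\hat\omega)/R_n(\bar\omega)\to1$ in probability.

### A.2 Proof of Theorem 1

Let $t_n=\max_q\|H_qe\|$. Projecting $e$ on the span of all regressors gives $t_n^2=O_p(p)$, while (A.5) gives $t_n^2=O_p(k+M)$. So $t_n^2=O_p(\Phi_n)$.

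The vectors $b_q$ span a space of dimension at most $\min(M,p+1)$. Projecting $e$ on this space gives $e'b(\omega)=O_p\{(\Phi_nR)^{1/2}\}$. By (A.3) and (C.3), $\max_q\|D_qY\|_*^2=O_p(\lambda k)$.

Now expand
$$n\Gamma_{n,m}(\omega)=\|e\|^2+2e'b(\omega)-2e'H(\omega)e-2E_*\{e'D(\omega)Y\}+\|b(\omega)-H(\omega)e-D(\omega)Y\|_*^2 .$$
We have $0\le e'H(\omega)e\le t_n^2$. Since $D_qY$ lies in the $q$th model, $|e'D_qY|\le t_n\|D_qY\|$. Thus the third and fourth terms are $O_p(\Phi_n)$.

The square root of the last term, $L^{1/2}$ and $R^{1/2}$ all differ from $\|b(\omega)\|$ by $O_p(\Phi_n^{1/2})$. Consequently, both $n\Gamma_{n,m}(\omega)-\|e\|^2$ and $L$ equal $R[1+O_p\{(\Phi_n/\xi_n)^{1/2}\}]$ uniformly in $\omega$. The theorem follows. ∎

### A.3 Two lemmas

**Lemma 1.** *Assume (C.1), (C.2) and (C.5). Let $\kappa=M$ in general and $\kappa=\min(M,\log n)$ for nested models. Then $e'b(\omega)$, $e'H(\omega)b(\omega)$, $T\{H(\omega)\}$ and $T\{H^2(\omega)\}$ are $O_p\{(\kappa R)^{1/2}\}$. Moreover, $T\{\mathrm{diag}\,H^2(\omega)\}=O_p\{(MR)^{1/2}\}$. For nested models,*
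$$\sum_q\omega_q\|b_q\|\le C\{(1+\|b(\omega)\|^2)\log n\}^{1/2}. \tag{A.8}$$

*Proof.* First consider arbitrary models. The span $V$ of the $b_q$ and each of the spaces $H_rV$ have dimension at most $M$. So (A.5) bounds the two linear terms by $O_p(M^{1/2})\|b(\omega)\|$.

Since $\mathrm{tr}(H_qH_r)\ge0$, we have $\sum_q\omega_q^2k_q\le\mathrm{tr}\,H^2(\omega)$. Hence
$$|T\{H(\omega)\}|\le\Big(\sum_q\omega_q^2k_q\Big)^{1/2}\Big\{\sum_qT(H_q)^2/k_q\Big\}^{1/2}=O_p\{(MR)^{1/2}\}.$$
By Whittle's bound with $t=4$ and a union bound over $M^2$ pairs, $T(H_qH_r)$ and $T\{\mathrm{diag}(H_qH_r)\}$ are $O_p(M^{1/2})\|H_qH_r\|_F$. Jensen's inequality gives $\sum_{q,r}\omega_q\omega_r\|H_qH_r\|_F\le\{\mathrm{tr}\,H^2(\omega)\}^{1/2}$. This proves the general claims.

For nested models, we use Móricz (1976, Theorem 1). Suppose that $Z_0=a_0=0$, that $a_q$ is nondecreasing, and that $E(Z_q-Z_r)^4\le C(a_q-a_r)^2$ for all $q,r$. Then $E\max_{q\le r}Z_q^4\le Ca_r^2$.

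By Whittle's bounds, this applies to $(Z_q,a_q)=(T(H_q),k_q)$. It also applies to $(Z_q,a_q)=(e'b_q,1+\|b_q\|^2)$, with the models taken in reverse order. In the two cases,
$$A:=\sum_{q,r}\omega_q\omega_r\min(a_q,a_r)$$
equals $\mathrm{tr}\,H^2(\omega)$ and $1+\|b(\omega)\|^2$, respectively. Both are at most $CR$.

Group the models according to $2^t\le a_q<2^{t+1}$. At most $C\kappa$ groups are nonempty. Let $w_t$ be the total weight of group $t$, and let $Z_{(t)}$ be the largest $|Z_q|$ in it. Then $\sum_t2^tw_t^2\le A$ and $EZ_{(t)}^2\le C2^t$. Therefore
$$\sum_q\omega_q|Z_q|\le A^{1/2}\Big(\sum_t2^{-t}Z_{(t)}^2\Big)^{1/2}=O_p\{(\kappa R)^{1/2}\}.$$
The identities $H_qH_r=H_{\min(q,r)}$ and $H_rb_q=b_q-b_{\max(q,r)}$ bound all four quantities by multiples of these sums. Replacing $|Z_q|$ by $a_q^{1/2}$ in the same argument gives (A.8). ∎

Under (C.6) or (C.7) we have $\kappa/\xi_n\to0$. Lemma 1 then yields
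$$L=R\{1+o_p(1)\},\qquad \|Y-\hat\mu(\omega)\|^2=\|e\|^2+R-2\,\mathrm{tr}\{H(\omega)\Omega\}+o_p(R). \tag{A.9}$$
This proves the first assertion of Theorem 2. It remains to show that $R_n(\hat\omega)/R_n(\omega_m)\to1$ in probability, and to prove (5) and (6).

**Lemma 2.** *Assume (C.1)–(C.3), and (C.6) or (C.7). For a large constant $C_0$, let $\epsilon=C_0(\Lambda k\log n/n)^{1/2}$ and*
$$\mathcal G=\{\max_q\|S_q-I\|\le\epsilon,\ \ \|W\|\le C_0\Lambda\log n\}.$$
*Then $\epsilon\to0$ and $P_0(\mathcal G^c)\le n^{-10}$ for large $n$. Replacing $E_*$ by $E_0(\cdot\mid\mathcal G)$ changes $n\Gamma_{n,m}$ by $O_p(n^{-7})$.*

*Proof.* Since $\xi_n=O(n)$, either condition gives $\epsilon\to0$ and $M\le n$ for large $n$. The probability bound follows from (A.4) and the binomial Chernoff bound $P_0(\pi_i\ge t)\le2^{-t}$ for $t\ge6m/n$. For large $n$, the event $\mathcal G$ implies (4). Finally, $\|W\|\le n$ always, so $\|\tilde H_q\|\le n/c_0$ under (4). The criterion therefore changes by at most $Cn^{-8}\|Y\|^2$. ∎

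From now on $E_*$ means $E_0(\cdot\mid\mathcal G)$. Inequality (A.3) remains valid, and $\|E_*W-I\|\le Cn^{-9}$. Also, the values of $\|BWx\|^2$ and $\|B(W-I)x\|^2$ have expectations under $E_*$ and $E_0$ that differ by at most $Cn^{-8}\|B\|^2\|x\|^2$.

### A.4 Proof of Theorem 2 under (C.6)

Let $g=\Lambda^2M+\Lambda^4(k\log n)^2/n$, so that $g=o(\xi_n)$. With $\bar D_q=E_*D_q$ and $\bar D(\omega)=\sum_q\omega_q\bar D_q$,
$$n\Gamma_{n,m}(\omega)=\|Y-\hat\mu(\omega)\|^2-2\{Y-\hat\mu(\omega)\}'\bar D(\omega)Y+\|D(\omega)Y\|_*^2 .$$

*The middle term.* By (A.1),
$$\bar D_q=U_qE_*\{(S_q^{-1}-I)U_q'(W-I)\}A_q+H_q(E_*W-I)A_q .$$
This matrix has rank at most $k$. By (A.2), its norm is at most $C\epsilon(\lambda h)^{1/2}+Cn^{-9}\le C\epsilon^2$. Since $n\epsilon^4\le Cg$ and $k\epsilon^2\le Cg$, we get
$$\{\mu-\hat\mu(\omega)\}'\bar D(\omega)Y=O_p\{(gL)^{1/2}\},\qquad|\mathrm{tr}(\bar D_q\Omega)|\le Cg .$$
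A second moment bound, summed over $q$, gives $|e'\bar D_q\mu|+|T(\bar D_q)|=O_p\{(Mg)^{1/2}\}$. Hence the middle term is $o_p(R)$.

*The last term.* Put
$$Z_q=D_qY-H_q(W-I)e=U_q(S_q^{-1}-I)U_q'(W-I)A_qY+H_q(W-I)(b_q-H_qe).$$
By (A.2),
$$\|Z_q\|_*^2\le C\lambda h(\epsilon^2\|Y\|^2+\|b_q\|^2+\|H_qe\|^2).$$
Also $\sum_q\omega_q\|b_q\|^2=\mu'b(\omega)\le C(nR)^{1/2}$. Convexity and (A.5) now give
$$\Lambda\Big\|\sum_q\omega_qZ_q\Big\|_*^2=O_p\Big[\frac{\Lambda^2k}{n}\{n\epsilon^2+(nR)^{1/2}+k+M\}\Big]=O_p\{g+(gR)^{1/2}\}=o_p(R).$$
By (A.2) and Lemma 1,
$$\|H(\omega)(W-I)e\|_*^2=\lambda\,\mathrm{tr}\{H^2(\omega)\Omega\}+\lambda T\{\mathrm{diag}\,H^2(\omega)\}+O_p(\Lambda)=\lambda\,\mathrm{tr}\{H^2(\omega)\Omega\}+o_p(R).$$
This quantity is $O_p(\Lambda R)$. By the Cauchy–Schwarz inequality, the last two displays imply
$$\|D(\omega)Y\|_*^2=\lambda\,\mathrm{tr}\{H^2(\omega)\Omega\}+o_p(R).$$

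Together with (A.9), these bounds give $n\Gamma_{n,m}=\|e\|^2+Q_m+o_p(R)$. Apply (A.7) with $F=Q_m$ and $\varkappa=1$. ∎

### A.5 Proof of Theorem 2 under (C.7)

We identify $\omega$ with its cumulative vector $\gamma$, and let $\mathcal C$ be the set of these vectors. Then $|u|_R^2=\sum_j(\theta_j^2+v_j)u_j^2$. Put $\zeta_j=\phi_j'e$. By (A.6), $\max_j\zeta_j^2=O_p(\nu)$.

**Lemma 3.** *Under (C.1)–(C.3), (C.5) and (C.7), there are a random symmetric matrix $K$ and a random vector $\beta$ such that*
$$n\Gamma_{n,m}(\omega)=\|Y-\hat\mu(\omega)\|^2+\lambda\sum_jv_j\gamma_j^2+\gamma'K\gamma-2\beta'\gamma+\rho(\omega), \tag{A.10}$$
*where*
$$\|K\|+\sup_{\gamma\in\mathcal C}\|K\gamma\|_\infty=O_p(\Lambda\delta),\qquad\|\beta\|_\infty=O_p(\delta),\qquad|\rho(\omega)|\le O_p(\delta/\nu)\{1+\|b(\omega)\|^2\}.$$

*Proof. Step 1: terms involving $\mu$.* We have $\{I-\tilde H(\omega)\}\mu=b(\omega)-D(\omega)\mu$. By (A.3) and (A.8),
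$$\|D(\omega)\mu\|_*\le C\epsilon\{1+\|b(\omega)\|^2\}^{1/2}.$$
For each pair $(q,r)$, consider the nonrandom linear form
$$x\mapsto E_*\{(b_q-D_q\mu)'(A_rx-D_rx)\}-b_q'A_rx .$$
By (A.3), its norm is at most $C(\lambda h)^{1/2}\|b_q\|$. By (A.6), its value at $x=e$ is $O_p\{(\nu\lambda h)^{1/2}\}\|b_q\|$. Sum these values with weights $\omega_q\omega_r$, and use (A.8) and $\nu^{1/2}\epsilon=C_0\delta/\nu$. We obtain
$$n\Gamma_{n,m}(\omega)-\|Y-\hat\mu(\omega)\|^2=\|e-\tilde H(\omega)e\|_*^2-\|e-H(\omega)e\|^2+\rho(\omega), \tag{A.11}$$
with $\rho$ as claimed. The error from Lemma 2 is absorbed in $\rho$.

*Step 2: orthogonalization in the resample.* On $\mathcal G$, all $x,\tilde x$ in the largest model satisfy $|x'W\tilde x-x'\tilde x|\le\epsilon\|x\|\|\tilde x\|$. Apply the Gram–Schmidt procedure to $\phi_1,\dots,\phi_k$ in the inner product $x'W\tilde x$. This gives vectors $\psi_1,\dots,\psi_k$ with $\psi_j'\phi_j>0$, and
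$$\tilde H(\omega)=\sum_j\gamma_j\psi_j\psi_j'W .$$
The Euclidean Gram matrix $\Psi=(\psi_j'\psi_l)$ satisfies $\|\Psi-I\|\le2\epsilon$.

Write $\psi_j=a\phi_j+x$, with $x$ in the span of $\phi_1,\dots,\phi_{j-1}$. Since $\psi_j'Wx=0$, we have $\|x\|^2=\psi_j'x\le\epsilon\|\psi_j\|\|x\|$. Thus $\|x\|=O(\epsilon)$ and $a^2=\|\psi_j\|^2-\|x\|^2=1+O(\epsilon)$. It follows that
$$\|\psi_j-\phi_j\|\le C\epsilon . \tag{A.12}$$
Let $\eta_j=\psi_j'We$. Expanding the right side of (A.11) gives (A.10) with
$$\beta_j=E_*(\eta_j\psi_j'e)-\zeta_j^2,\qquad K_{jl}=E_*(\eta_j\eta_l\Psi_{jl})-1\{j=l\}(\zeta_j^2+\lambda v_j).$$

*Step 3: the vector $\beta$.* We have $\beta_j=e'B_je$, where
$$B_j=E_*\{(\psi_j-\phi_j)\psi_j'W\}+E_*\{\phi_j(\psi_j-\phi_j)'W\}+\phi_j\phi_j'(E_*W-I).$$
Since $0\preceq W\Omega\preceq CW$, the Cauchy–Schwarz inequality and (A.12) give $|\mathrm{tr}(B_j\Omega)|\le C\epsilon$.

Next, let $x,\tilde x$ be functions of the resample with values in the largest model, and suppose that $\|x\|\le a$ and $\|\tilde x\|\le\tilde a$. For a fixed unit vector $w$, (A.2) gives $\|H_MWw\|_*\le C$. Therefore
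$$|E_*(x_i\tilde x'Ww)|\le C\tilde a(E_*x_i^2)^{1/2}.$$
This bounds the norm of the $i$th row of $E_*(x\tilde x'W)$. Summing over the rows gives $\|E_*(x\tilde x'W)\|_F\le Ca\tilde a$. Hence $\|B_j\|_F\le C\epsilon$, and (A.6) yields $\beta_j=O_p(\nu\epsilon)=O_p(\delta)$.

*Step 4: the matrix $K$.* Let $x$ be a function of the resample with $x'Wx\le C\epsilon^2$. Then $\|Wx\|^2\le C\epsilon^2\Lambda\log n$ on $\mathcal G$. Apply (A.6) to $B=E_*(Wxx'W)$. Uniformly over $O(k^2)$ such functions,
$$E_*(x'We)^2=O_p(\nu\epsilon^2\Lambda\log n). \tag{A.13}$$
The matrix $\mathrm{diag}(\phi_{1j}^2,\dots,\phi_{nj}^2)$ has Frobenius norm at most $h^{1/2}$. So (A.2) and (A.6) give
$$E_*(\phi_j'We)^2=(1-1/m)\zeta_j^2+\lambda\sum_i\phi_{ij}^2e_i^2+O_p(n^{-7})=\zeta_j^2+\lambda v_j+O_p(\Lambda\nu\epsilon).$$
This is $O_p(\Lambda\nu)$. Use (A.13) with $x=\psi_j-\phi_j$, and note that $\nu\epsilon(\log n)^{1/2}\le C\delta$. We find
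$$E_*\eta_j^2=\zeta_j^2+\lambda v_j+O_p(\Lambda\delta)=O_p(\Lambda\nu).$$
Thus $K$ differs from the matrix $K^0_{jl}=E_*\{\eta_j\eta_l(\Psi-I)_{jl}\}$ by a diagonal matrix with entries $O_p(\Lambda\delta)$.

For any $u\in\mathbb R^k$, we have $|u'K^0u|\le2\epsilon\sum_ju_j^2E_*\eta_j^2$. This proves the bound on $\|K\|$.

Finally, the supremum of $\|K^0\gamma\|_\infty$ over $\mathcal C$ is attained at a vertex $\gamma_l=1\{l\le k_q\}$. At that vertex,
$$(K^0\gamma)_j=E_*(\eta_j\,x'We),\qquad x=\sum_{l\le k_q}(\Psi-I)_{jl}\psi_l .$$
Here $x'Wx=\sum_{l\le k_q}(\Psi-I)_{jl}^2\le4\epsilon^2$. By the Cauchy–Schwarz inequality and (A.13), $(K^0\gamma)_j=O_p(\Lambda\delta)$. ∎

We use the max–min formula of isotonic regression (Robertson et al., 1988, Chapter 1). For $a_j>0$, the minimizer of $\sum_j(a_j\gamma_j^2-2x_j\gamma_j)$ over $\mathcal C$ is
$$\gamma_j=\min_{2\le l\le q}\max_{q\le t\le M}\Big[\frac{x[l,t]}{a[l,t]}\Big]_0^1,\qquad k_{q-1}<j\le k_q,\quad q\ge2, \tag{A.14}$$
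where $[\cdot]_0^1$ is truncation to $[0,1]$. Nondecreasing functions commute with the minimum and the maximum. We also use the standard fact that $\sum\theta_j^2=s\sum v_j$ on each level set $\{j:s_j=s\}$.

By (2) and (A.14), the minimizers of $R_n$ and $Q_m$ have, for $j>k_1$, the coordinates
$$\frac{s_j}{1+s_j}\qquad\text{and}\qquad\gamma_j^\circ=\frac{1+s_j}{\Lambda+s_j},$$
respectively. Substitute these in (2), sum over the level sets, and use
$$(1-\gamma)^2s+\gamma^2=\frac s{1+s}+(1+s)\Big(\gamma-\frac s{1+s}\Big)^2 .$$
This proves (5) and (6). It also shows that
$$R_n(\gamma^\circ)\ge\sum_{j>k_1}v_j\frac{\lambda^2s_j+(1+s_j)^2}{(\Lambda+s_j)^2}. \tag{A.15}$$

By Lemma 3 and (A.9), $n\Gamma_{n,m}=\|e\|^2+F+o_p(R)$, where $F=Q_m+\gamma'K\gamma-2\beta'\gamma$. With probability tending to one, the quadratic part of $F$ is at least $|u|_R^2/2$. Let $\bar\gamma$ minimize $F$. By (A.7), $R_n(\hat\gamma)/R_n(\bar\gamma)\to1$ in probability. It remains to compare $\bar\gamma$ with $\gamma^\circ$.

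The first-order condition shows that $\bar\gamma$ also minimizes $Q_m+2x'\gamma$, where $x=K\bar\gamma-\beta$. By Lemma 3, $|x_j|\le\delta^*\Lambda v_j$ for all $j$, with $\delta^*=O_p(\delta)$. The ratios in (A.14) for this problem lie between the two values
$$\frac{1+s\pm\delta^*\Lambda}{\Lambda+s},\qquad s=\frac{\theta^2[l,t]}{v[l,t]}.$$
After truncation to $[0,1]$, both bounds are nondecreasing in $s$. Hence $|\bar\gamma_j-\gamma_j^\circ|\le\delta^*\Lambda/(\Lambda+s_j)$ for $j>k_1$. Since $\Lambda^2s\le2\{\lambda^2s+(1+s)^2\}$, (A.15) gives
$$\sum_j\theta_j^2(\bar\gamma_j-\gamma_j^\circ)^2\le\delta^{*2}\sum_{j>k_1}\frac{v_js_j\Lambda^2}{(\Lambda+s_j)^2}\le2\delta^{*2}R_n(\gamma^\circ).$$

For the variance part, add the first-order conditions at $\bar\gamma$ and $\gamma^\circ$. This gives $c\Lambda\|\bar\gamma-\gamma^\circ\|^2\le|x'(\bar\gamma-\gamma^\circ)|$, and so
$$c\Lambda\|\bar\gamma-\gamma^\circ\|\le\|x\|\le O_p(\delta)(\Lambda\|\bar\gamma\|+k^{1/2}).$$
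Every $\gamma_j^\circ$ is at least $1/\Lambda$, so $k^{1/2}\le\Lambda\|\gamma^\circ\|$. Therefore $\|\bar\gamma-\gamma^\circ\|=O_p(\delta)\|\gamma^\circ\|$. Since $\|\gamma^\circ\|^2\le CR_n(\gamma^\circ)$, we conclude that
$$|\bar\gamma-\gamma^\circ|_R^2=O_p(\delta^2)R_n(\gamma^\circ).$$
Thus $R_n(\bar\gamma)/R_n(\gamma^\circ)\to1$ in probability, which completes the proof. ∎

### A.6 Proof of Corollary 1

Take the regressors $n^{1/2}\phi_j$ from the discrete cosine basis, with $k_1=1$ and $k_2=k$. Let
$$\mu=\{s(k-1)\}^{1/2}\phi_2+(c_1\Lambda k)^{1/2}\phi_{k+1},$$
where $s=0$ if $\lambda\le2$ and $s=\lambda$ otherwise. The $\mu_i$ are bounded, and $s_j=s$ for $2\le j\le k$. By (5), $c_1\Lambda k\le\xi_n\le(c_1+1)\Lambda k$, so (C.7) holds.

If $\lambda\le2$, then $d_\lambda(0)=\Lambda^{-2}\ge\Lambda/27$. If $\lambda>2$, then
$$\frac{d_\lambda(\lambda)}{\Lambda}=\Big\{\frac{\lambda^2-\lambda-1}{(1+\lambda)(1+2\lambda)}\Big\}^2\ge\frac1{225}.$$
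In both cases $\Delta_n(\lambda)\ge\Lambda k/450$, and Theorem 2 gives the result. ∎

### A.7 Proof of Theorem 3

Here $\lambda$ is bounded away from zero and infinity. Let $z_j=\phi_j'Y$, and define $r_j$ by (3) with $z^2$ in place of $\theta^2$. Put $\gamma_j^\dagger=(1-1/r_j)_+$ for $j>k_1$, and $\gamma_j^\dagger=1$ otherwise.

By (A.14), extended by continuity to vanishing $z_j$, the vector $\gamma^\dagger$ minimizes $\|Y-\hat\mu(\omega)\|^2+2\,\mathrm{tr}\{H(\omega)\Omega\}$. Hence (A.9) gives $R_n(\gamma^\dagger)/\xi_n\to1$ in probability.

Now let $\bar\gamma$ minimize the right side of (A.10) without $\rho$. As in A.5, it also minimizes
$$\sum_j\{(z_j^2+\lambda v_j)\gamma_j^2-2(z_j^2-x_j)\gamma_j\},\qquad x=K\bar\gamma-\beta .$$
Since $x_j=O_p(\delta)\lambda v_j$, formula (A.14) gives, for $j>k_1$,
$$1-\bar\gamma_j=\min\Big\{1,\frac{a_j\lambda}{r_j+\lambda}\Big\},\qquad a_j=1+O_p(\delta). \tag{A.16}$$
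When $\bar\gamma_j>0$, it follows that
$$\frac{1-\bar\gamma_j}{\lambda\bar\gamma_j}=\frac{a_j}{r_j+(1-a_j)\lambda}.$$
With probability tending to one, the following holds for all $j>k_1$. If $r_j<1/2$, then $f(\bar\gamma_j)=0=\gamma_j^\dagger$. If $r_j\ge1/2$, then
$$1-f(\bar\gamma_j)=\min\Big[1,\frac{(1+\tau_n)\{1+O_p(\delta)\}}{r_j}\Big].$$
Consequently,
$$1-f(\bar\gamma_j)\le\{1+o_p(1)\}(1-\gamma_j^\dagger),\qquad f(\bar\gamma_j)\le\gamma_j^\dagger+O_p(\delta).$$
If $\delta=o(\tau_n)$, the last $O_p(\delta)$ term can be omitted with probability tending to one. Otherwise its contribution to $R_n^{1/2}$ is $O_p(\delta k^{1/2})=o_p(\xi_n^{1/2})$. In either case, (2) gives
$$R_n\{f(\bar\gamma)\}\le\xi_n\{1+o_p(1)\}, \tag{A.17}$$
where $f$ acts on each coordinate.

It remains to pass from $\bar\gamma$ to $\hat\gamma$. With probability tending to one, the quadratic part of (A.10) without $\rho$ is at least $\sum_j(z_j^2+\lambda v_j/2)u_j^2$. Since $\theta_j^2\le2z_j^2+2\zeta_j^2$, inequality (A.7) applies with $1/\varkappa=O_p(\nu)$. Using the bound on $\rho$, we get
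$$|\hat\gamma-\bar\gamma|_R^2\le O_p(\delta)\{1+\|b(\hat\gamma)\|^2+\|b(\bar\gamma)\|^2\}.$$
By (A.16), $1-\bar\gamma_j\le C(1-\gamma_j^\dagger)$ with probability tending to one, so $\|b(\bar\gamma)\|^2=O_p(\xi_n)$. Also $\|b(\hat\gamma)\|\le\|b(\bar\gamma)\|+|\hat\gamma-\bar\gamma|_R$. Hence $|\hat\gamma-\bar\gamma|_R^2=o_p(\xi_n)$.

The function $f$ vanishes below $(1+\tau_n)/(1+\tau_n+\lambda)$, so its Lipschitz constant on $[0,1]$ is bounded. Therefore $|f(\hat\gamma)-f(\bar\gamma)|_R^2=o_p(\xi_n)$. The cumulative vector of $\check\omega$ is $f(\hat\gamma)$, so (A.17) gives $R_n(\check\omega)/\xi_n\to1$ in probability. The theorem follows from (A.9). ∎
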